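\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\abs}{\operatorname{abs}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title{Attaining the quantum Cram\'er--Rao bound\\ with finitely many copies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the total Fisher information on a vector parameter that is lost by the best measurement on $n$ copies of a finite-dimensional quantum state. The loss tends to zero if and only if the symmetric logarithmic derivatives commute on the support of the state (partial commutativity), and in that case it is exponentially small in $n$. No condition on the rank or the spectrum is needed. For a class of models that contains the pure, the full rank and all nondegenerate ones, we also determine when the quantum Cram\'er--Rao bound is attained exactly on finitely many copies. For nondegenerate models partial commutativity is necessary and sufficient, although it is not sufficient on one copy. Examples show that the exponential order cannot be improved in general, and that the number of copies needed for exact attainment is unbounded in a fixed dimension.
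\end{abstract}

\section{Introduction}
\label{sec:intro}

The purpose of this paper is to find out when a measurement on finitely many copies of a quantum state extracts all of its Fisher information.

Let $\rho_\theta$ be a family of density operators on a finite-dimensional Hilbert space $K$, defined near $0\in\R^p$ and differentiable at $0$. All derivatives are taken at this point. Write $\rho=\rho_0$, let $H$ be the support of $\rho$, and let $P$ be the projection onto $H$. The symmetric logarithmic derivatives are Hermitian operators $L_j$ with $\partial_j\rho=\frac12(L_j\rho+\rho L_j)$; the products $L_jP$ are uniquely determined. The quantum Fisher information matrix is $F_{jk}=\operatorname{Re}\Tr\rho L_jL_k$.

A measurement on $n$ copies is a finite family $E$ of operators $E_x\geq0$ on $K^{\otimes n}$ with sum $1$. Its outcome has the distribution $q_x(\theta)=\Tr\rho_\theta^{\otimes n}E_x$, with Fisher information
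\[
(F_E)_{jk}=\sum_{x:\,q_x(0)>0}\frac{\partial_jq_x\,\partial_kq_x}{q_x(0)} .
\]
The quantum Cram\'er--Rao bound is the inequality $F_E\leq nF$. We say that it is \emph{attained on $n$ copies} if $F_E=nF$ for some $E$. For invertible $F$, this gives a locally unbiased estimator with covariance exactly $F^{-1}/n$. The \emph{loss of information} is
\[
\ell_n=\inf_E\Tr(nF-F_E).
\]
Note that $\ell_n$ is the loss in the whole sample, not the loss per copy.

The central role belongs to the \emph{partial commutativity condition}
\begin{equation}
P[L_j,L_k]P=0\qquad\text{for all }j,k. \label{eq:pcc}
\end{equation}
Section~\ref{sec:moments} restates the problem in terms of the first two moments of a measurement, and Section~\ref{sec:joint} constructs the measurement on which our results rest. In Section~\ref{sec:loss} we prove that, for every model,
\begin{equation}
\ell_n\leq Ce^{-cn}\ \text{ if \eqref{eq:pcc} holds},\qquad
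\inf_n\ell_n>0\ \text{ if \eqref{eq:pcc} fails}. \label{eq:dich}
\end{equation}
Throughout, $C$ and $c$ are positive constants that do not depend on $n$.

Section~\ref{sec:exact} deals with exact attainment. Put
\begin{equation}
A_j=PL_j|_H,\qquad B_j=(1-P)L_j|_H,\qquad D_{jk}=B_j^*B_k, \label{eq:ABD}
\end{equation}
and write $A(z)=\sum z_jA_j$, $B(z)=\sum z_jB_j$. Call the model \emph{nondegenerate} if $B(z)$ is injective for every nonzero $z\in\C^p$. We show that a nondegenerate model attains the bound on finitely many copies if and only if \eqref{eq:pcc} holds. This is a special case of a criterion valid whenever each $B(z)$ is either injective or zero.

Section~\ref{sec:examples} gives two-parameter models that attain the bound on many copies but not on one, and a model with $c4^{-n}\leq\ell_n\leq Ce^{-cn}$. Section~\ref{sec:ext} extends the construction to other covariance bounds, and Section~\ref{sec:discuss} describes what remains open.

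\subsection{Related literature}

The bound is due to Helstrom \cite{Hel67}. For $p=1$ it is attained on one copy \cite{BC94}. For pure states it is attained if and only if $\Tr\rho[L_j,L_k]=0$ for all $j,k$ (Matsumoto \cite{Mat02}). For mixed states this weaker condition characterizes attainment to first order, that is, $\ell_n=o(n)$. This was derived by Ragy {\it et al.} \cite{RJD16} from the asymptotic attainability of the Holevo bound \cite{YFG13}.

Condition \eqref{eq:pcc} was introduced by Yang {\it et al.} \cite{YPZJ19}, who proved that it is necessary on one copy. Chen, Chen and Yuan \cite{CCY22} bounded the loss on $n$ copies from below by trace norms of commutators. The second half of \eqref{eq:dich} is an easy consequence of an inequality of their type; the new part is the first half. On one copy, \eqref{eq:pcc} is not sufficient \cite{CSLA24,YIP26}. Hayashi and Ouyang \cite{HO23} expressed the optimal precision as a program over a cone of separable matrices. Conlon {\it et al.} \cite{Con26} related single-copy attainability to a separability problem and showed that deciding it is NP-hard. The cone used in Section~\ref{sec:moments} comes from this line of work.

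Attainability on finitely many copies is stated as an open problem by Conlon, Suzuki, Lam and Assad \cite{CSLA26}, who extend a question from \cite{HRZ22}. They solve it for states of full rank, where a gap on one copy persists on any finite number of copies. For the Holevo bound, rank-deficient examples in which such a gap closes are given in \cite{CSLA26} and by Li \cite{Li26}. Our results give general conditions, valid in any rank, under which the gap to the Cram\'er--Rao bound closes.

We shall use the following form of the quantum de Finetti theorem \cite{RW89,DPS04}.

\begin{lemma}\label{lem:definetti}
Suppose that a state on $\C^p\otimes H$ has, for every $\nu$, an extension to $\C^p\otimes H^{\otimes\nu}$ that is invariant under permutations of the copies of $H$. Then it is a mixture of pure product states.
\end{lemma}

\section{Measurements and their moment matrices}
\label{sec:moments}

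By a \emph{block matrix} we mean a Hermitian operator $W=[W_{jk}]$ on $\C^p\otimes H$. It is \emph{symmetric} if $W_{jk}=W_{kj}$. We write $W(\rho)$ for the $p\times p$ matrix $[\Tr\rho W_{jk}]$. A scalar added to an operator stands for that multiple of the identity. For an operator $X$, let $X_{[\mu]}$ denote $X$ acting on the $\mu$th tensor factor, and put
\[
X^{(n)}=X_{[1]}+\dots+X_{[n]}.
\]
This notation is applied entrywise to tuples and to block matrices.

Let $\cS_p$ be the convex cone generated by the matrices $vv^T\otimes M$ with $v\in\R^p$ and $M\geq0$. It is closed, because its elements of trace one form the convex hull of a compact set.

Given a tuple $A=(A_1,\dots,A_p)$ of Hermitian operators on $H$ and a block matrix $D$, define $\Gamma=\Gamma(A,D)$ on $\C^{p+1}\otimes H$ by
\[
\Gamma_{00}=1,\qquad\Gamma_{0j}=\Gamma_{j0}=A_j,\qquad\Gamma_{jk}=A_jA_k+D_{jk}.
\]
We use three properties of $D$, in increasing order of strength:
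\begin{itemize}
\item $D$ is \emph{compatible} with $A$ if $\Gamma$ is symmetric, i.e., $D_{jk}-D_{kj}=-[A_j,A_k]$;
\item $D$ is \emph{feasible} for $A$ if $\Gamma\in\cS_{p+1}$;
\item $D$ is \emph{realizable} for $A$ if $\Gamma$ is a finite sum
\begin{equation}
\Gamma=\sum_x\binom{1}{y_x}\binom{1}{y_x}^{T}\otimes M_x,\qquad y_x\in\R^p,\quad M_x\geq0. \label{eq:real}
\end{equation}
\end{itemize}
In the last case $\{M_x\}$ is an unbiased joint measurement of the $A_j$, and $D$ is the noise that it adds.

Let $\{\tau_\alpha\}$ be the basis of the Hermitian $p\times p$ matrices formed by $e_je_j^T$ and, for $j<k$, by $e_je_k^T+e_ke_j^T$ and $i(e_je_k^T-e_ke_j^T)$. Every block matrix has a unique expansion $W=\sum\tau_\alpha\otimes W_\alpha$ with Hermitian $W_\alpha$. Put $\abs(W)=\sum_\alpha|W_\alpha|$.

\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item[(a)] $W+I_p\otimes\abs(W)\geq0$, and this matrix belongs to $\cS_p$ if $W$ is symmetric.
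\item[(b)] If $D$ is feasible and $S\in\cS_p$, then $D+S$ is feasible.
\item[(c)] If $D$ and $D'$ are feasible for $A$ and $A'$, then $[D_{jk}\otimes1+1\otimes D'_{jk}]$ is feasible for $(A_j\otimes1+1\otimes A'_j)$.
\item[(d)] If $D$ is feasible and $\varepsilon>0$, then $D+\varepsilon$ is realizable.
\item[(e)] Let $\hat D$ be feasible (realizable) for $(A_1,\dots,A_q)$. If $A_{q+1},\dots,A_p$ commute with $A_1,\dots,A_p$ and with the blocks of $\hat D$, then $\hat D\oplus0$ is feasible (realizable) for $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Denote the positive and negative parts of $W_\alpha$ by $W_\alpha^\pm$. Then
\[
\tau_\alpha\otimes W_\alpha+I_p\otimes|W_\alpha|=(I_p+\tau_\alpha)\otimes W_\alpha^++(I_p-\tau_\alpha)\otimes W_\alpha^-,
\]
and $I_p\pm\tau_\alpha\geq0$. For symmetric $W$ only the real $\tau_\alpha$ occur.

(b) This holds because $0\oplus S\in\cS_{p+1}$.

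(c) Write $\Gamma(A,D)=\sum vv^T\otimes M$ and $\Gamma(A',D')=\sum ww^T\otimes M'$. For each pair of terms put $u_0=v_0w_0$ and $u_j=v_jw_0+v_0w_j$. The sum of $uu^T\otimes M\otimes M'$ over all pairs is the required matrix.

(d) We claim that $\Gamma(A,D+\varepsilon)$ is interior to $\cS_{p+1}$ in the real space of symmetric block matrices. If not, there is a nonzero symmetric $W$ with $\Tr W\Gamma(A,D+\varepsilon)=0$ and $\sum v_av_bW_{ab}\geq0$ for all $v\in\R^{p+1}$. Since $\Tr W\Gamma(A,D)\geq0$, we get $W_{jj}=0$ for $j\geq1$. Taking $v=e_a+te_j$ with arbitrary real $t$ gives $W_{aj}=0$. Then $\Tr W_{00}=0$, so $W=0$, a contradiction. The sums of the form \eqref{eq:real} make up a dense convex subset of $\cS_{p+1}$, and such a subset contains the interior.

(e) Let $\Pi_\lambda$, $\lambda\in\R^{p-q}$, be the joint spectral projections of $A_{q+1},\dots,A_p$. They commute with all blocks of $\Gamma((A_1,\dots,A_q),\hat D)$. In a decomposition of this matrix, replace each term $vv^T\otimes M$ by
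\[
\sum_\lambda\binom{v}{v_0\lambda}\binom{v}{v_0\lambda}^{T}\otimes\Pi_\lambda M\Pi_\lambda .
\]
The resulting sum is $\Gamma(A,\hat D\oplus0)$.
\end{proof}

The directions in which a positive compatible $D$ vanishes can be split off as follows.

\begin{lemma}\label{lem:split}
Let $D\geq0$ be compatible with $A$. After a real orthogonal change of coordinates in $\R^p$, one has $D=\hat D\oplus0$, where $\hat D$ has $q\times q$ blocks, $0\leq q\leq p$, and does not vanish on $z\otimes H$ for any nonzero $z\in\C^q$. The operators $A_{q+1},\dots,A_p$ commute with every $A_k$.
\end{lemma}

\begin{proof}
If $D$ vanishes on $z\otimes H$, compatibility gives
\[
\sum_{j,k}z_kD_{kj}\bar z_j=\sum_{j,k}\bar z_jz_k\big(D_{jk}+[A_j,A_k]\big)=[A(z)^*,A(z)].
\]
The left side is positive and the right side has trace zero. So both are zero, and $D$ vanishes on $\bar z\otimes H$. The space of all such $z$ therefore has a real orthonormal basis, which we take as $e_{q+1},\dots,e_p$. The last assertion follows from compatibility.
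\end{proof}

Such a change of coordinates preserves feasibility, realizability and the matrices $I_p\otimes R$.

Now return to the model. By Naimark's theorem every measurement on $K$ has the form $E_x=U^*\Pi_xU$, where $U$ is an isometry and the $\Pi_x$ are orthogonal projections with sum $1$. Consider the real Hilbert--Schmidt inner product, with norm $\|\cdot\|_2$. The operators $\Pi_xU\sqrt\rho$ are mutually orthogonal and have squared norms $q_x(0)$. Their inner products with $UL_j\sqrt\rho$ are $\partial_jq_x$. Hence
\begin{equation}
(F-F_E)_{jj}=\min\Big\{\|(Y_jU-UL_j)\sqrt\rho\|_2^2:\ Y_j=\sum_xy_{xj}\Pi_x,\ y_{xj}\in\R\Big\}. \label{eq:dist}
\end{equation}

\begin{lemma}\label{lem:dilate}
Let $X_1,\dots,X_p$ be Hermitian operators on $K$, and define $A,D$ by \eqref{eq:ABD} with $X$ in place of $L$. Suppose that $N\geq0$ and that $D+N$ is realizable for $A$. Then there are $U$, $\Pi_x$ and $Y_j=\sum y_{xj}\Pi_x$ as above such that $\Delta_j=(Y_jU-UX_j)|_H$ satisfies
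\[
U^*\Delta_j=0,\qquad\Delta_j^*\Delta_k=N_{jk}.
\]
In particular, for $X=L$ this measurement has $\Tr(F-F_E)\leq\Tr N(\rho)$.
\end{lemma}

\begin{proof}
Take a representation \eqref{eq:real} of $\Gamma=\Gamma(A,D+N)$. On $\bigoplus_xH$ let $\Pi_x$ be the coordinate projections, and put $V_0\psi=(M_x^{1/2}\psi)_x$ and $V_j=Y_jV_0$. Then $V_a^*V_b=\Gamma_{ab}$.

Factor $N_{jk}=G_j^*G_k$ with $G_j:H\to H'$, and define maps into $K\oplus H'$ by $T_0\psi=\psi\oplus0$ and $T_j\psi=X_j\psi\oplus G_j\psi$. Again $T_a^*T_b=\Gamma_{ab}$. Thus $\sum T_a\psi_a\mapsto\sum V_a\psi_a$ is a well-defined isometry. After enlarging the range of one $\Pi_x$, we can extend it to an isometry $\tilde U$ on all of $K\oplus H'$. With $U=\tilde U|_K$ we obtain $\Delta_j\psi=\tilde U(0\oplus G_j\psi)$, which gives both identities. The last assertion follows from \eqref{eq:dist}.
\end{proof}

For the data \eqref{eq:ABD} one has $D\geq0$ and $\Gamma_{jk}=PL_jL_k|_H$. So \eqref{eq:pcc} says exactly that $D$ is compatible with $A$. The model $\rho_\theta^{\otimes n}$ has support $H^{\otimes n}$ and logarithmic derivatives $L^{(n)}$. Its data are $A^{(n)}$ and $D^{(n)}$, because operators $B_j$ acting on different factors have orthogonal ranges.

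\begin{corollary}\label{cor:zero}
$\ell_n=0$ if and only if $D^{(n)}$ is feasible for $A^{(n)}$.
\end{corollary}

\begin{proof}
If $D^{(n)}$ is feasible, apply Lemma~\ref{lem:rules}(d) and Lemma~\ref{lem:dilate} with $N=\varepsilon\to0$. Conversely, take a measurement with $\Tr(nF-F_E)=\ell$, and let $Y_j$ be the minimizers in \eqref{eq:dist}. Put $V_0=U|_{H^{\otimes n}}$ and $V_j=Y_jV_0$. If $\lambda$ is the least positive eigenvalue of $\rho$, then
\begin{equation}
[V_a^*V_b]\in\cS_{p+1},\qquad\big\|V_j-UL_j^{(n)}|_{H^{\otimes n}}\big\|^2\leq\lambda^{-n}\ell. \label{eq:gram}
\end{equation}
As $\ell\to0$, the matrix $[V_a^*V_b]$ tends to $\Gamma(A^{(n)},D^{(n)})$, and $\cS_{p+1}$ is closed.
\end{proof}

\section{A joint measurement of sums of observables}
\label{sec:joint}

A positive compatible $D$ need not be feasible. On $n$ copies, however, it misses feasibility only by $o(n)$ in operator norm. We prove this with a Gaussian pointer, as in the joint measurements of Arthurs and Kelly \cite{AK65} and the macroscopic measurements of Poulin \cite{Pou05}. Compatibility cancels the first-order disturbance caused by the pointer, and a fixed point argument removes the bias exactly.

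\begin{theorem}\label{thm:joint}
If $D\geq0$ is compatible with $A$, then there is a constant $C$ such that $D^{(n)}+Cn^{2/3}$ is feasible for $A^{(n)}$ for every $n\geq1$.
\end{theorem}

\begin{proof}
Factor $D_{jk}=B_j^*B_k$ with $B_j:H\to H'$, and on $H\oplus H'$ put
\[
T_j=\begin{pmatrix}A_j&B_j^*\\B_j&0\end{pmatrix}.
\]
Let $P$ be the projection onto $H$. Then $PT_jT_kP=A_jA_k+D_{jk}$, so that $P[T_j,T_k]P=0$.

For a tuple $b$ of Hermitian operators on $H$ with $\max\|b_j\|\leq1$, put $T_j^b=T_j+(b_j\oplus0)$. For $u\in\R^p$ define
\[
T_j^b(u)=\int_0^1e^{itu\cdot T^b}\,T_j^b\,e^{-itu\cdot T^b}dt .
\]
Duhamel's formula gives
\begin{equation}
i\partial_{u_j}e^{-iu\cdot T^b}=e^{-iu\cdot T^b}T_j^b(u). \label{eq:duhamel}
\end{equation}
Uniformly in $b$ and in $u\in\R^p$, we have $T_j^b(u)=O(1)$, $T_j^b(u)=T_j^b+O(|u|)$ and
\begin{equation}
T_j^b(u)=T_j^b+\tfrac i2[u\cdot T^b,T_j^b]+O(|u|^2). \label{eq:taylor}
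\end{equation}

\emph{Removing the bias.} Let $u$ have the distribution $N(0,s^2I_p)$. By \eqref{eq:taylor}, the continuous map $\Phi$ given by
\[
\Phi_j(b)=P\big(T_j^b-\Ex T_j^b(u)\big)P
\]
satisfies $\|\Phi_j(b)\|\leq C_1s^2$, with $C_1\geq1$ independent of $b$ and $s$. Choose $s=C_1^{-1/2}n^{-1/3}$. Then $\Phi$ maps the set $\max\|b_j\|\leq1$ into itself, and by Brouwer's theorem it has a fixed point. Fix this $b$. It satisfies $\|b_j\|=O(s^2)$, and the operators
\[
a_j(u)=PT_j^b(u)P-A_j
\]
have mean zero. Since $P[T_k^b,T_j^b]P=O(s^2)$, formula \eqref{eq:taylor} shows that $a_j(u)=O(s^2+s^2|u|+|u|^2)$. Thus
\begin{equation}
\Ex a_j(u)=0,\qquad\Ex\|a_j(u)\|^2=O(s^4). \label{eq:a}
\end{equation}

\emph{The measurement.} Let $\varphi$ be the positive square root of the density of $u$. Define an isometry $V$ from $H^{\otimes n}$ into $L^2(\R^p;(H\oplus H')^{\otimes n})$ by
\[
(V\psi)(u)=\varphi(u)\big(e^{-iu\cdot T^b}\big)^{\otimes n}\psi .
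\]
Its range consists of Schwartz functions. The self-adjoint operators $Q_j=i\partial_{u_j}$ have a joint spectral measure $\Pi(dy)$. Put $M(dy)=V^*\Pi(dy)V$. By \eqref{eq:duhamel},
\[
(Q_jV\psi)(u)=\big(e^{-iu\cdot T^b}\big)^{\otimes n}\big(i\partial_j\varphi(u)+\varphi(u)T_j^b(u)^{(n)}\big)\psi .
\]
Since $\int\varphi\,\partial_j\varphi=0$, the first moments of $M$ are
\[
\int y_jM(dy)=V^*Q_jV=\Ex\big(A_j+a_j(u)\big)^{(n)}=A_j^{(n)}.
\]

The second moments are $\int y_jy_kM(dy)=(Q_jV)^*Q_kV$. They are symmetric in $j,k$. The terms in their expansion that contain exactly one derivative of $\varphi$ have an antisymmetric sum. So the second moments equal $\delta_{jk}/(4s^2)$ plus the symmetrization in $j,k$ of
\[
\sum_\mu\Ex\big(PT_j^b(u)T_k^b(u)P\big)_{[\mu]}
+\sum_{\mu\neq\mu'}\Ex\big(A_j+a_j(u)\big)_{[\mu]}\big(A_k+a_k(u)\big)_{[\mu']}.
\]
The first sum is $(A_jA_k+D_{jk})^{(n)}+O(ns)$. By \eqref{eq:a}, the second is $\sum_{\mu\neq\mu'}(A_j)_{[\mu]}(A_k)_{[\mu']}+O(n^2s^4)$. The two main terms add up to $A_j^{(n)}A_k^{(n)}+D_{jk}^{(n)}$, which is already symmetric. Hence the moment matrix of $M$ is $\Gamma(A^{(n)},D^{(n)}+W)$, where $W$ is symmetric and
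\[
\|W\|=O(s^{-2}+ns+n^2s^4)=O(n^{2/3}).
\]

The measure $M$ has a positive semidefinite density with respect to $\Tr M$. Its moment matrix is therefore an integral of elements of the closed cone $\cS_{p+1}$, and $D^{(n)}+W$ is feasible. By Lemma~\ref{lem:rules}(a), $Cn^{2/3}-W\in\cS_p$ for a suitable $C$. Lemma~\ref{lem:rules}(b) completes the proof.
\end{proof}

\section{The loss of information on $n$ copies}
\label{sec:loss}

The extra noise $Cn^{2/3}$ can be paid for out of $D^{(n)}$ itself, except on a part of the space that has exponentially small probability.

\begin{lemma}\label{lem:exp}
Let $D\geq0$ be compatible with $A$, and let $\rho$ be an invertible state on $H$. There are operators $R_n\geq0$ on $H^{\otimes n}$ such that $D^{(n)}+I_p\otimes R_n$ is feasible for $A^{(n)}$ and $\Tr\rho^{\otimes n}R_n\leq Ce^{-cn}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:joint} it suffices to treat large $n$. Write $D=\hat D\oplus0$ as in Lemma~\ref{lem:split}, and put $\hat A=(A_1,\dots,A_q)$. If $q=0$, all the $A_j$ commute and we take $R_n=0$. Otherwise, since $\rho$ is invertible, $\hat D(\rho)\geq2\varepsilon$ for some $\varepsilon>0$.

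We first replace $\hat D$ by a matrix to which Lemma~\ref{lem:rules}(e) applies. Let $\mathcal A$ be the unital $*$-algebra generated by $\hat A$; it commutes with $A_{q+1},\dots,A_p$. For $j,k\leq q$ put
\[
D'_{jk}=\operatorname{Re}\hat D(\rho)_{jk}-2\varepsilon\delta_{jk}-\tfrac12[A_j,A_k]\in\mathcal A .
\]
Then $D'$ is compatible with $\hat A$. Compatibility of $\hat D$ gives $D'(\rho)=\hat D(\rho)-2\varepsilon\geq0$.

For an integer $\nu$, let $W=(D')^{(\nu)}-\nu D'(\rho)\otimes1$. In the state $\rho^{\otimes\nu}$ each $W_\alpha$ is distributed as a sum of $\nu$ independent copies of a bounded centered variable. Hence $\beta=\Tr\rho^{\otimes\nu}\abs(W)=O(\sqrt\nu)$. Fix $\nu$ so large that $\beta\leq\varepsilon\nu$, and put
\[
D''=(D')^{(\nu)}+I_q\otimes\abs(W).
\]
By Lemma~\ref{lem:rules}(a), $D''\geq0$. It is compatible with $\hat A^{(\nu)}$, and its blocks lie in $\mathcal A^{\otimes\nu}$. The difference $S=\hat D^{(\nu)}-D''$ of two compatible matrices is symmetric, and
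\[
S(\rho^{\otimes\nu})=\gamma I_q,\qquad\gamma=2\varepsilon\nu-\beta>0 .
\]

Write $n=m\nu+t$ with $0\leq t<\nu$. Apply Theorem~\ref{thm:joint} to $m$ copies of $D''$. If $t>0$, apply it also to $t$ copies of $D'+\|D'\|$. Combining the two by Lemma~\ref{lem:rules}(b),(c), we find that
\[
G=(D'')^{(m)}\otimes1+1\otimes(D')^{(t)}+Cm^{2/3}
\]
is feasible for $\hat A^{(n)}$; the tensor products are taken blockwise. The blocks of $G$ lie in $\mathcal A^{\otimes n}$. By Lemma~\ref{lem:rules}(e), $G\oplus0$ is feasible for $A^{(n)}$. Furthermore,
\[
\hat D^{(n)}-G=m\gamma+Z+Z',\qquad Z=(S-\gamma)^{(m)}\otimes1,
\]
where $Z$ and $Z'$ are symmetric and $\|Z'\|=O(m^{2/3})$.

Let $f(x)=|x|$ for $|x|>m\gamma/(2q^2)$ and $f(x)=0$ otherwise, and put $R_n=\sum_\alpha f(Z_\alpha)$. Then $\abs(Z)\leq m\gamma/2+R_n$. In the state $\rho^{\otimes n}$ each $Z_\alpha$ is distributed as a sum of $m$ independent copies of a bounded centered variable. Hoeffding's inequality \cite{Hoe63} gives $\Tr\rho^{\otimes n}R_n\leq Cme^{-cm}$.

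For large $m$ we also have $\abs(Z')\leq m\gamma/2$, so $\abs(Z)+\abs(Z')\leq m\gamma+R_n$. By Lemma~\ref{lem:rules}(a),
\[
\hat D^{(n)}-G+I_q\otimes R_n\in\cS_q .
\]
Therefore $D^{(n)}+I_p\otimes R_n-(G\oplus0)\in\cS_p$, and Lemma~\ref{lem:rules}(b) applies.
\end{proof}

\begin{theorem}\label{thm:loss}
If \eqref{eq:pcc} holds, then $\ell_n\leq Ce^{-cn}$ for all $n$. If \eqref{eq:pcc} fails, then $\inf_n\ell_n>0$.
\end{theorem}

\begin{proof}
Assume \eqref{eq:pcc}, and put $N=I_p\otimes R_n+e^{-n}$. By Lemmas~\ref{lem:exp} and \ref{lem:rules}(d), $D^{(n)}+N$ is realizable. Lemma~\ref{lem:dilate}, applied to $n$ copies, gives
\[
\ell_n\leq p\,(\Tr\rho^{\otimes n}R_n+e^{-n}).
\]

Now assume that $P[L_j,L_k]P\neq0$ for some $j,k$. We first derive an inequality of the type found in \cite{CCY22}. Put $\sigma=\rho^{\otimes n}$ and take a measurement with $\Tr(nF-F_E)=\ell$. Let $u_j=UL_j^{(n)}\sqrt\sigma$, and let $v_j=Y_jU\sqrt\sigma$ be its orthogonal projection from \eqref{eq:dist}. Then
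\[
\|u_j-v_j\|_2^2\leq\ell,\qquad\|v_j\|_2^2\leq\|u_j\|_2^2\leq n\Tr F,\qquad v_j^*v_k=v_k^*v_j .
\]
By the Cauchy--Schwarz inequality for the trace norm,
\begin{equation}
\big\|\sqrt\sigma\,[L_j,L_k]^{(n)}\sqrt\sigma\big\|_1=\|u_j^*u_k-u_k^*u_j\|_1\leq4\sqrt{n\ell\Tr F}. \label{eq:ccy}
\end{equation}

Choose an orthonormal basis $\{f_x\}$ of $H$ that diagonalizes $i\sqrt\rho\,[L_j,L_k]\sqrt\rho$. The eigenvalues $\kappa_x$ are not all zero. Put $\pi_x=\langle f_x,\rho f_x\rangle>0$. Let $\Sigma_n$ be a sum of $n$ independent variables, each equal to $\kappa_x/\pi_x$ with probability $\pi_x$. The trace norm in \eqref{eq:ccy} is at least the sum of the moduli of the diagonal entries in the product basis, and this sum is $\Ex|\Sigma_n|$. Since $\Ex\Sigma_n^2\geq cn$ and $\Ex\Sigma_n^4\leq C(\Ex\Sigma_n^2)^2$, H\"older's inequality gives $\Ex|\Sigma_n|\geq c\sqrt n$. By \eqref{eq:ccy}, $\ell$ is bounded below uniformly in $n$ and $E$.
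\end{proof}

\section{Exact attainment and some corollaries}
\label{sec:exact}

If no product vector lies in the kernel of $D$, the correction $R_n$ is not needed.

\begin{lemma}\label{lem:exact}
Let $D\geq0$ be compatible with $A$, and suppose that $D(z\otimes\psi)\neq0$ for all nonzero $z\in\C^p$ and $\psi\in H$. Then $D^{(n)}$ is realizable for $A^{(n)}$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
We claim that $D^{(\nu)}$ is invertible for some $\nu$. Otherwise, for each $\nu$ take a pure state in its kernel and average it over the permutations of the copies of $H$. The marginal $\omega_\nu$ on $\C^p\otimes H$ satisfies $\Tr\omega_\nu D=0$. The sets of states having an invariant extension to $\nu$ copies are compact and decrease with $\nu$. So a limit point $\omega$ of the $\omega_\nu$ satisfies the hypothesis of Lemma~\ref{lem:definetti}. As $\Tr\omega D=0$, some nonzero product vector lies in the kernel of $D$, a contradiction.

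Fix $\nu$ and $\varepsilon>0$ with $D^{(\nu)}\geq\varepsilon$. Then $D^{(\nu)}-\varepsilon$ is positive and compatible with $A^{(\nu)}$. Write $n=m\nu+t$ with $0\leq t<\nu$. Apply Theorem~\ref{thm:joint} to $m$ copies of $D^{(\nu)}-\varepsilon$ and to $t$ copies of $D$. By Lemma~\ref{lem:rules}(b),(c), the matrix
\[
D^{(n)}-(\varepsilon m-Cm^{2/3})
\]
is feasible. The number in parentheses is positive for large $n$, and Lemma~\ref{lem:rules}(d) gives the result.
\end{proof}

\begin{theorem}\label{thm:exact}
Suppose that for every $z\in\C^p$ the operator $B(z)$ is either injective or zero. The following are equivalent:
\begin{enumerate}
\item[(i)] the bound is attained on $n$ copies for some $n$;
\item[(ii)] the bound is attained on $n$ copies for all sufficiently large $n$;
\item[(iii)] \eqref{eq:pcc} holds, and $[A(z),D_{jk}]=0$ for all $j,k$ and all $z\in\R^p$ with $B(z)=0$.
\end{enumerate}
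\end{theorem}

\begin{proof}
Clearly (ii) implies (i).

Assume (i). Theorem~\ref{thm:loss} gives \eqref{eq:pcc}. By \eqref{eq:dist} there are commuting Hermitian $Y_j$ with $Y_jV_0=UL_j^{(n)}|_{H^{\otimes n}}$, where $V_0=U|_{H^{\otimes n}}$. If $z$ is real and $B(z)=0$, then $(\sum z_jY_j)V_0=V_0A(z)^{(n)}$. This identity and its adjoint show that $A(z)^{(n)}$ commutes with
\[
V_0^*Y_jY_kV_0=A_j^{(n)}A_k^{(n)}+D_{jk}^{(n)}.
\]
By compatibility $A(z)$ commutes with each $A_j$, so $[A(z),D_{jk}]^{(n)}=0$. Taking expectations in the vectors $\psi^{\otimes n}$ gives (iii).

Assume (iii), and choose coordinates as in Lemma~\ref{lem:split}. For nonzero $z\in\C^q$ the operator $B(z)$ is nonzero, hence injective. So Lemma~\ref{lem:exact} applies to $\hat D$; for $q=0$ this step is void. By Lemma~\ref{lem:rules}(e), $D^{(n)}$ is realizable for $A^{(n)}$ for large $n$. Lemma~\ref{lem:dilate} with $N=0$ gives a measurement with $\Tr(nF-F_E)=0$. Since $F_E\leq nF$, this proves (ii).
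\end{proof}

\begin{corollary}\label{cor:nondeg}
A nondegenerate model attains the quantum Cram\'er--Rao bound on finitely many copies if and only if it satisfies \eqref{eq:pcc}.
\end{corollary}

{\it Remarks:}
\begin{enumerate}
\item The hypothesis of Theorem~\ref{thm:exact} holds automatically if $\rho$ is pure or has full rank. In these cases (iii) reduces to the criteria of \cite{Mat02} and \cite{CSLA26}.

\item If $\dim\ker\rho\geq p\dim H$, the nondegenerate data $(A,B)$ are open and dense among those satisfying \eqref{eq:pcc}. Indeed, the row $(B_1,\dots,B_p)$ can then be written as $JD^{1/2}$ with an isometry $J$, and one may replace it by $J(D+\varepsilon)^{1/2}$.

\item Tensor any model satisfying \eqref{eq:pcc} with the pure state proportional to $|0\rangle+\frac12\sqrt\varepsilon\sum\theta_j|j\rangle$. This replaces $D$ by $D+\varepsilon$ and $F$ by $F+\varepsilon I_p$. For every $\varepsilon>0$, the new model attains its bound exactly on finitely many copies.
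\end{enumerate}

\section{Models that need more than one copy}
\label{sec:examples}

\begin{theorem}\label{thm:examples}
There are two-parameter models satisfying \eqref{eq:pcc} of each of the following kinds:
\begin{enumerate}
\item[(a)] a model of rank $3$ in dimension $9$ that has $\ell_1>0$ and attains the bound for all large $n$;
\item[(b)] a model of rank $4$ with $\ell_n\geq c4^{-n}$ for every $n$;
\item[(c)] for each $n_0$, a model of rank $4$ in dimension $12$ that has $\ell_n>0$ for $n\leq n_0$ and attains the bound for all large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Any traceless $A_1,A_2$ on $H=\C^r$ and any compatible $D\geq0$ are the data of a model in dimension $3r$. To see this, take for $L_j$ the operators $T_j$ from the proof of Theorem~\ref{thm:joint}, with $H'=\C^2\otimes H$, and normalize $e^{\theta\cdot L/2}Pe^{\theta\cdot L/2}$ to have trace one.

(a) With indices modulo $3$, define a symmetric block matrix on $\C^3\otimes\C^3$ by
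\begin{align*}
\Lambda_{aa}&=4|a\rangle\langle a|+16|a+1\rangle\langle a+1|+|a-1\rangle\langle a-1|,\\
\Lambda_{ab}&=3|a\rangle\langle b|+3|b\rangle\langle a|\qquad(a\neq b).
\end{align*}
On the span of the vectors $e_a\otimes|a\rangle$ it has the eigenvalues $10,1,1$. On the span of each pair $e_a\otimes|a+1\rangle$, $e_{a+1}\otimes|a\rangle$ it acts as $\left(\begin{smallmatrix}16&3\\3&1\end{smallmatrix}\right)$. Thus $\Lambda$ is positive definite.

To show that $\Lambda\notin\cS_3$, we use the biquadratic form of Choi and Lam \cite{CL77}. Put
\[
w(\Gamma)=\sum_a\langle a|2\Gamma_{aa}+\Gamma_{a+1,a+1}|a\rangle-\sum_{a,b}\langle a|\Gamma_{ab}|b\rangle .
\]
Then $w(\Lambda)=27-30<0$, whereas
\[
w(vv^T\otimes|\psi\rangle\langle\psi|)=\sum_a(2v_a^2+v_{a+1}^2)|\psi_a|^2-\Big|\sum_av_a\psi_a\Big|^2\geq0 .
\]
In checking the last inequality we may assume by continuity that all $v_a\neq0$. By the Cauchy--Schwarz inequality it suffices that $\sum(2+t_a)^{-1}\leq1$ for $t_a=v_{a+1}^2/v_a^2$. Since $t_0t_1t_2=1$, this is equivalent to $t_0t_1+t_1t_2+t_2t_0\geq3$, which holds by the inequality of the arithmetic and geometric means.

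The matrix with blocks $\Lambda_{00}^{-1/2}\Lambda_{ab}\Lambda_{00}^{-1/2}$ is also symmetric, positive definite and outside $\cS_3$. It equals $\Gamma(A,D)$, where $A_1,A_2$ are traceless and the Schur complement $D$ is positive definite. Corollary~\ref{cor:zero} gives $\ell_1>0$, and Theorem~\ref{thm:exact} gives attainment for large $n$.

(b) Let $\rho_\theta$ be the model from (a). Adjoin a unit vector $\psi_0$ orthogonal to $K$, and consider
\begin{equation}
\tilde\rho_\theta=\tfrac34\rho_\theta\oplus\tfrac14|\psi_0\rangle\langle\psi_0|. \label{eq:flag}
\end{equation}
Its logarithmic derivatives are $\tilde L_j=L_j\oplus0$. On the subspace $H\otimes\psi_0^{\otimes(n-1)}$, the operator $\tilde L_j^{(n)}$ acts as $L_j$ on the first factor. Restrict the operators in \eqref{eq:gram} to this subspace; here $\lambda=1/4$. We see that a measurement with loss $\ell$ yields an element of $\cS_3$ within distance $C(\sqrt{4^n\ell}+4^n\ell)$ of $\Gamma(A,D)$. Since $\Gamma(A,D)$ has positive distance from $\cS_3$, it follows that $4^n\ell\geq c$.

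(c) Let $\tilde A,\tilde D$ be the data of \eqref{eq:flag}. By (b) and Corollary~\ref{cor:zero}, no $\tilde D^{(n)}$ is feasible. The cones are closed, so for small $\varepsilon>0$ the matrices $(\tilde D+\varepsilon)^{(n)}$, $n\leq n_0$, are not feasible either. The model with data $\tilde A,\tilde D+\varepsilon$ thus has $\ell_n>0$ for $n\leq n_0$. It is nondegenerate, so Theorem~\ref{thm:exact} applies.
\end{proof}

\section{Extension to other covariance bounds}
\label{sec:ext}

Lemmas~\ref{lem:exp} and \ref{lem:exact} are not restricted to logarithmic derivatives.

\begin{theorem}\label{thm:ext}
Let $X_1,\dots,X_p$ be Hermitian operators with $\Tr\rho X_j=0$ and $\Tr(\partial_k\rho)X_j=\delta_{jk}$. Let $N\geq0$ be a block matrix such that $[PX_jX_k|_H+N_{jk}]$ is symmetric, and put
\[
\Sigma_{jk}=\Tr\rho X_jX_k+\Tr\rho N_{jk}.
\]
Then there are locally unbiased estimators on $n$ copies with covariance $\Sigma/n+O(e^{-cn})$. If the kernel of $[PX_j(1-P)X_k|_H+N_{jk}]$ contains no nonzero product vector, the covariance $\Sigma/n$ is achieved exactly for all large $n$.
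\end{theorem}

\begin{proof}
Define $A,D$ by \eqref{eq:ABD} with $X$ in place of $L$. Then $D+N$ is positive and compatible with $A$. By Lemmas~\ref{lem:exp} and \ref{lem:rules}(d), $D^{(n)}+N_n$ is realizable for $N_n=N^{(n)}+I_p\otimes R_n+e^{-n}$. Under the kernel condition, Lemma~\ref{lem:exact} allows $N_n=N^{(n)}$ for large $n$.

Apply Lemma~\ref{lem:dilate} to $X^{(n)}$ and $N_n$, and estimate $\theta$ by $y_x/n$. The operators $U^*Y_jU$ and $X_j^{(n)}$ agree on $H^{\otimes n}$. They therefore have the same traces against $\rho^{\otimes n}$ and its derivatives, so the estimator is locally unbiased. Its covariance has the entries
\[
n^{-2}\Tr\rho^{\otimes n}\big(X_j^{(n)}X_k^{(n)}+(N_n)_{jk}\big),
\]
which gives both assertions.
\end{proof}

Every feasible point of the semidefinite program for the Nagaoka--Hayashi bound \cite{CSLA21} gives, by compression to $H$, a pair $(X,N)$ as above with the same cost. For a positive definite weight matrix, the cost has a minimum over these pairs, since it depends only on $X_jP$ and $N$ and controls their norms. Hence, whenever the Nagaoka--Hayashi bound equals the Holevo bound, measurements on $n$ copies approach the Holevo bound exponentially fast.

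\section{Discussion}
\label{sec:discuss}

The condition $\Tr\rho[L_j,L_k]=0$ says that the information lost per copy can be made to vanish. By Theorem~\ref{thm:loss}, partial commutativity says that the information lost in the whole sample can be made to vanish, and this holds for every finite-dimensional model.

Our criterion for exact attainment does not cover models in which some $B(z)$ is nonzero but has a kernel. No commutation test of the same kind should be expected there. Applied to an arbitrary model, the argument for \eqref{eq:flag} shows that $\tilde\rho_\theta$ has zero loss for some $n$ if and only if $\rho_\theta$ has zero loss on one copy. The remaining case thus contains the whole single-copy problem, whose hardness is the subject of \cite{Con26}.

We have not determined the best exponent in Theorem~\ref{thm:loss}, nor the least $n$ in Theorem~\ref{thm:exact}. By Theorem~\ref{thm:examples}(c), the latter cannot be bounded in terms of the dimension and the number of parameters alone.

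\end{document}
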